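# Parameterized Correlation Clustering in Hypergraphs Below the Logarithmic Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

The HyperLam objective clusters a hypergraph by trading the cost of cut hyperedges against a penalty for each pair of nodes placed together. The best published approximation factor for it is $O(\log n)$, obtained by linear programming.

We give a randomized polynomial-time algorithm with factor $O(\log n/(\log\log n)^{2/3})$. The guarantee holds for every resolution parameter, arbitrary node weights, and hyperedges of any size. It covers the all-or-nothing penalty, the linear penalty, and every concave penalty between them. The same factor holds for bicriteria balanced hypergraph partitioning into any number of parts, and for vertex separators that leave components of any prescribed size.

We introduce a semidefinite relaxation in which each hyperedge occupies a subspace nearly orthogonal to every node vector. From this we build a random walk whose steps smooth a function over all nodes of a hyperedge at once. This lets us use spectral arguments without paying for hyperedge size.

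## 1 Introduction

Many datasets record interactions among groups of objects, such as the authors of a paper or the products reviewed by one customer. Hypergraphs represent these groups directly, and their clusters can occur at very different scales. Veldt, Wirth, and Gleich [25] introduced HyperLam to find such clusters. A resolution parameter $\lambda$ determines whether the objective favors a few large clusters or many small ones.

They proved an $O(\log n)$ approximation for the linear cut penalty. For the all-or-nothing penalty they proved an $O(k\log n)$ approximation, where $k$ is the largest hyperedge size. Fukunaga's algorithm [13] gives $O(\log n)$ in that case as well. All of these results treat HyperLam as a general correlation clustering instance and round a metric linear program. That program has an $\Omega(\log n)$ integrality gap already for LambdaCC, the graph objective on which HyperLam is based [15].

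There is reason to hope for more. At one end of its parameter range HyperLam is tied to sparsest cut, for which semidefinite programming gives $O(\sqrt{\log n})$ [2]. Two obstacles prevent a direct extension.

The first is the number of clusters. Semidefinite rounding partitions a graph into $K$ balanced parts within a factor $O(\sqrt{\log n\log K})$ [17]. This is again $O(\log n)$ when $K=n^{\Omega(1)}$.

The second is hyperedge size. Spectral methods control a typical pair of nodes in a hyperedge, but a single stray node is enough to cut it.

This paper overcomes both obstacles. Our contributions are as follows.

1. We give a semidefinite relaxation for the all-or-nothing cut, and reduce all concave cardinality-based penalties to that cut.
2. We construct a reversible random walk that moves the relaxed solution only slightly, and whose output is nearly constant on entire hyperedges.
3. We obtain an $O(\log n/(\log\log n)^{2/3})$ approximation for HyperLam. Here $n$ counts only nodes. The factor does not depend on $\lambda$, the weights, or the number and size of the hyperedges.
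4. We obtain the same factor for balanced hypergraph partitioning and for vertex separators, allowing a $1+\varepsilon$ violation of the size bound.

Section 2 fixes notation. Section 3 presents the relaxation and Section 4 constructs the walk. Section 5 develops two rounding procedures, which Section 6 combines into approximation algorithms. Sections 7 and 8 discuss earlier work and the limits of the method.

## 2 Preliminaries

### 2.1 Parametric Hypergraph Clustering

Let $\mathcal H=(V,\mathcal E)$ be a hypergraph on $n$ nodes. Given node weights $w_u\ge0$ and a parameter $\lambda>0$, HyperLam asks for a partition $\mathcal C$ of $V$ minimizing

$$
\sum_{e\in\mathcal E}\zeta(e,\mathcal C)+\lambda\sum_{S\in\mathcal C}\ \sum_{\{u,v\}\subseteq S}w_uw_v, \tag{1}
$$

where the inner sum runs over pairs of distinct nodes. We allow any *concave penalty*

$$
\zeta(e,\mathcal C)=f_e\Big(|e|-\max_{S\in\mathcal C}|e\cap S|\Big),
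$$

with $f_e$ concave, nondecreasing, and zero at zero. The two penalties studied in [25] are the *linear* penalty $f_e(m)=m$ and the *all-or-nothing* penalty $f_e(m)=c_e\min\{1,m\}$.

A hyperedge is *cut* if no cluster contains it. We write $\mathbf{cut}(\mathcal C)$ for the total weight $c_e$ of cut hyperedges. For a set $S$, we write $\mathbf{cut}(S)$ for the weight of hyperedges that meet both $S$ and its complement. For node weights $b$, let $b(S)=\sum_{u\in S}b_u$.

### 2.2 Parameters

We use the following quantities throughout:

$$
N=\ln(2n),\qquad \ell=\ln N,\qquad \rho=N/\ell^{2/3},
$$

$$
r=\ell^{-1/3},\qquad J=\lfloor \ell^{4/3}/20\rfloor,\qquad L=N/J,\qquad d_0=\frac{\ell^{2/3}}{1280N}.
$$

Our target factor is $O(\rho)$. Both $1/d_0$ and $\sqrt{NL}$ are $O(\rho)$. The parameters keep these values when we pass to a subset of the nodes.

We assume that $n$ exceeds a sufficiently large constant, since smaller instances can be solved by enumeration. As is customary, we treat semidefinite programs as exactly solvable and ignore numerical precision.

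### 2.3 Gaussian Facts

Let $g$ be a standard Gaussian vector. We need three standard facts; see [6].

- **(G1)** If $\xi_1,\dots,\xi_n$ are standard normal, possibly dependent, then $\mathbb E\max_i\xi_i^2\le4N$. This follows from Jensen's inequality and $\mathbb Ee^{\xi_i^2/4}=\sqrt2$.
- **(G2)** If $F$ is $a$-Lipschitz, then $\operatorname{Var}F(g)\le a^2$ and $\Pr[|F(g)-\mathbb EF(g)|>s]\le2e^{-s^2/(2a^2)}$. Also, $\mathbb E[gF(g)]=\mathbb E\nabla F(g)$.
- **(G3)** Let $\Lambda_h(g)=\exp(\langle g,h\rangle-\|h\|^2/2)$. Then $\mathbb Ef(g+h)=\mathbb E[f(g)\Lambda_h(g)]$. The variable $\Lambda_h(g)$ has mean $1$ and variance $e^{\|h\|^2}-1$.

## 3 A Relaxation for Hypergraph Cuts

### 3.1 Reducing Concave Penalties

We first show that the all-or-nothing penalty is the only one we need to handle.

**Lemma 1.** *In polynomial time, a hypergraph with concave penalties can be replaced by a weighted hypergraph on the same nodes so that every partition satisfies*

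$$
\tfrac14\sum_e\zeta(e,\mathcal C)\le\mathbf{cut}(\mathcal C)\le3\sum_e\zeta(e,\mathcal C).
$$

*Proof.* Fix a hyperedge $e$ of size $k$, and let $m=k-\max_S|e\cap S|$. By concavity, $f_e(m)$ is a nonnegative combination of the functions $\min\{q,m\}$ for $1\le q<k$. It suffices to treat one such function.

Choose a prime $p\in[k,2k]$ and identify $e$ with a subset of $\mathbb F_p$. Let $s=\lceil k/q\rceil$. Draw $v_0\in e$ and $a,a'\in\mathbb F_p$ independently and uniformly, and set

$$
R=\{v_0\}\cup\big(e\cap\{ai+a':1\le i\le s\}\big).
$$

For each of the $kp^2$ outcomes, create a hyperedge $R$ of weight $q/(kp^2)$. These hyperedges contribute $q\Pr[R\text{ is cut}]$ to the new objective.

If $R$ is cut, it contains one of the $m$ nodes outside the largest piece of $e$. This has probability at most $m/k+sm/p\le3m/q$, which gives the upper bound.

For the lower bound, condition on $v_0$. At least $m$ nodes of $e$ lie outside its cluster. The values $ai+a'$ are uniform and pairwise independent, and the expected number that hit such a node is $\mu\ge sm/p\ge m/(2q)$. By the second moment inequality, $R$ is cut with probability at least $\mu/(1+\mu)\ge\frac14\min\{1,m/q\}$. ∎

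### 3.2 The Semidefinite Program

The relaxation has a matrix $X$ indexed by nodes. Each hyperedge has a length $d_e$ and a matrix $Y^e$, also indexed by nodes. The constraints are

$$
\begin{aligned}
&X\succeq0,\quad X_{uu}=1,\quad X_{uv}\ge0 &&\text{for all }u,v\in V,\\
&Y^e\succeq0,\quad Y^e_{zz}\le d_e &&\text{for all }e\in\mathcal E,\ z\in V,\\
&X_{uz}-Y^e_{uz}=X_{vz}-Y^e_{vz} &&\text{for all }e\in\mathcal E,\ u,v\in e,\ z\in V.
\end{aligned} \tag{2}
$$

Every partition gives a feasible point. Let $X_{uv}$ indicate that $u$ and $v$ are together, let $d_e$ indicate that $e$ is cut, and put $Y^e=d_eX$.

Write $X_{uv}=\langle x_u,x_v\rangle$ with $x_u\in\mathbb R^n$. Let $\Pi_e$ be the orthogonal projection onto the span of $\{x_u-x_v:u,v\in e\}$.

**Lemma 2.** *Every feasible point of (2) satisfies*

$$
\|\Pi_ex_z\|^2\le d_e\qquad\text{for all }e\in\mathcal E,\ z\in V. \tag{3}
$$

*Proof.* Write $h=\Pi_ex_z$ as $\sum_{u\in e}a_ux_u$ with $\sum_ua_u=0$. The last constraint of (2) gives $a^\top X=a^\top Y^e$. Hence $\|h\|^2=a^\top Y^ea$. By Cauchy–Schwarz for $Y^e$,

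$$
\|h\|^2=\langle h,x_z\rangle=(a^\top Y^e)_z\le\|h\|\sqrt{d_e}.\qquad∎
$$

We call unit vectors and lengths satisfying (3) a *configuration*, and call $Z=\sum_ec_ed_e$ its *cost*. A configuration remains one if we increase lengths, or if we restrict to a node subset and to hyperedges contained in it. For $u,v\in e$ and any node $z$, inequality (3) implies

$$
\|x_u-x_v\|^2\le4d_e,\qquad |X_{uz}-X_{vz}|\le2d_e. \tag{4}
$$

We fix an arbitrary *root* $u_e\in e$ for each hyperedge.

## 4 A Random Walk that Smooths Hyperedges

Consider a configuration on a nonempty node set $W$ in which $0<d_e\le d_0$ for every hyperedge. Let $p_u>0$ be *budgets* satisfying

$$
p_u\ge\sum_{e:\,u_e=u}c_ed_e,
$$

and put $\pi_u=p_u/p(W)$. Norms and inner products of functions on $W$, including vector-valued functions, are taken in $L^2(\pi)$.

The next theorem is our main tool. Its second condition holds for all nodes of a hyperedge with a single quadratic form, so hyperedge size plays no role.

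**Theorem 3.** *In polynomial time we can find a stochastic matrix $T$ on $W$, reversible with respect to $\pi$, and positive semidefinite quadratic forms $q_e$ on $\mathbb R^W$, such that:*

1. $\sum_{u,v}\pi_uT_{uv}\|x_u-x_v\|^2\le12r$;
2. $\big((T\varphi)(v)-(T\varphi)(u_e)\big)^2\le d_e\,q_e(\varphi)$ *for all $e$, all $v\in e$, and all $\varphi$;*
3. $\sum_ec_e\,q_e(\varphi)\le N^{6/5}\,p(W)\,\|\varphi\|^2$ *for all $\varphi$.*

*Proof.* These conditions form a semidefinite program in $T$ and the matrices of the $q_e$, with condition 2 expressed by a Schur complement. It therefore suffices to prove that a solution exists.

**Step 1: the construction.** Let $\beta^2=32N/r$. Draw $u\sim\pi$ and form the noisy observation $\omega=\beta x_u+g$. Let $\mu$ be the law of $\omega$. Define $B:L^2(\mu)\to L^2(\pi)$ by

$$
(Bf)(u)=\mathbb Ef(\beta x_u+g).
$$

Its adjoint is $(B^*\varphi)(\omega)=\mathbb E[\varphi(u)\mid\omega]$. Both operators are contractions.

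For each hyperedge, consider two observations of its root whose noise is resampled only inside the range of $\Pi_e$:

$$
\omega_e=\beta x_{u_e}+g,\qquad \omega_e'=\beta x_{u_e}+(I-\Pi_e)g+\Pi_eg'.
$$

Here $g'$ is an independent copy of $g$. For scalar or vector-valued $f$, set

$$
V_e(f)=\tfrac12\,\mathbb E\|f(\omega_e)-f(\omega_e')\|^2,\qquad
\mathcal D(f)=\frac1{p(W)}\sum_ec_eV_e(f).
$$

The pair $(\omega_e,\omega'_e)$ is exchangeable, and the law of $\omega_e$ is at most $\mu/\pi_{u_e}$. Thus $\mathcal D$ is the Dirichlet form of a $\mu$-reversible jump process with bounded rates. Write $\mathcal D(f)=\langle f,\mathcal Lf\rangle_\mu$, so that $e^{-t\mathcal L}$ is the transition operator of this process. Define

$$
T=Be^{-r\mathcal L}B^*.
$$

This matrix is stochastic and reversible. One step observes $u$, runs the jump process for time $r$, and draws a new node from the posterior distribution.

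**Step 2: a stable decoder.** Let $F(\omega)=\max_{z\in W}\langle\omega,x_z\rangle$. Almost everywhere, $\nabla F$ is the maximizing vector $x_z$. With a further independent Gaussian $g''$, define

$$
\Phi(\omega)=\mathbb E_{g''}\nabla F(\omega+g'')=\mathbb E_{g''}\big[g''F(\omega+g'')\big],
$$

where the equality is (G2).

Suppose that $\omega=\beta x_u+g$ and that $z$ is the maximizer at $\omega+g''$. Comparing $z$ with $u$ gives

$$
\tfrac\beta2\|x_z-x_u\|^2\le\langle g+g'',x_z-x_u\rangle.
$$

Hence $\|x_z-x_u\|\le2\xi/\beta$, where $\xi$ is the largest absolute projection of $g+g''$ onto the at most $n$ directions $x_v-x_u$. By (G1), $\mathbb E\xi^2\le8N$. Jensen's inequality now gives

$$
\mathbb E\|\Phi(\omega)-x_u\|^2\le32N/\beta^2=r. \tag{5}
$$

The coordinates of $g''$ are orthonormal random variables. By Bessel's inequality,

$$
\|\Phi(\omega_e)-\Phi(\omega_e')\|^2\le\mathbb E_{g''}\big(F(\omega_e+g'')-F(\omega'_e+g'')\big)^2.
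$$

By (3), $F$ is $\sqrt{d_e}$-Lipschitz along the range of $\Pi_e$. Condition on $g''$ and $(I-\Pi_e)g$, and apply the variance bound in (G2). This yields $V_e(\Phi)\le d_e$, and therefore $\mathcal D(\Phi)\le1$.

**Step 3: condition 1.** Write a stationary step of $T$ as $u\to\omega\to\omega'\to v$. The pairs $(u,\omega)$ and $(v,\omega')$ have the same law, so both satisfy (5). Moreover,

$$
\mathbb E\|\Phi(\omega)-\Phi(\omega')\|^2=2\langle\Phi,(I-e^{-r\mathcal L})\Phi\rangle_\mu\le2r\,\mathcal D(\Phi)\le2r.
$$

It follows that $\mathbb E\|x_u-x_v\|^2\le3(r+2r+r)=12r$.

**Step 4: conditions 2 and 3.** Let $v\in e$ and $h=\beta(x_v-x_{u_e})$. By (G3), every $f\in L^2(\mu)$ satisfies

$$
(Bf)(v)-(Bf)(u_e)=\mathbb E\big[f(\omega_e)(\Lambda_h(g)-1)\big].
$$

Since $h$ lies in the range of $\Pi_e$, the factor $\Lambda_h(g)-1$ depends only on $\Pi_eg$, and it has mean zero. We may therefore subtract from $f(\omega_e)$ its conditional mean given $(I-\Pi_e)g$. The remainder has second moment $V_e(f)$, so Cauchy–Schwarz gives

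$$
\big((Bf)(v)-(Bf)(u_e)\big)^2\le\big(e^{\|h\|^2}-1\big)V_e(f).
$$

By (4), $\|h\|^2\le4\beta^2d_e\le4\beta^2d_0=\ell/10$. Using $e^t-1\le te^t$, we obtain

$$
e^{\|h\|^2}-1\le4\beta^2N^{1/10}d_e.
$$

Condition 2 thus holds with

$$
q_e(\varphi)=4\beta^2N^{1/10}\,V_e\big(e^{-r\mathcal L}B^*\varphi\big).
$$

Finally, $te^{-2rt}\le1/r$ for $t\ge0$, so $\mathcal D(e^{-r\mathcal L}B^*\varphi)\le\|\varphi\|^2/r$. Hence

$$
\sum_ec_eq_e(\varphi)\le\frac{128N^{11/10}}{r^2}\,p(W)\|\varphi\|^2\le N^{6/5}p(W)\|\varphi\|^2.\qquad∎
$$

## 5 Rounding the Relaxation

We round in two stages. The first produces clusters that are too large by a factor of at most $e^{O(L)}$. The second separates dissimilar nodes with probability high enough to remove that excess.

For the first stage, we are given node weights $b_u\ge0$ and a number $M>0$ satisfying the *spreading condition*

$$
\sum_ub_u\,x_ux_u^\top\preceq MI. \tag{6}
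$$

This condition is preserved when nodes are deleted.

### 5.1 Finding One Small Cluster

Condition (6) forces the vectors to span many dimensions. Since the walk barely moves them, it must return to its starting point with substantial probability. We turn this into a small set with a cheap boundary, adapting the trace argument of Arora, Barak, and Steurer [1].

**Lemma 4.** *In the setting of Section 4, suppose that (6) holds. In polynomial time we can find a nonempty set $S\subseteq W$ with*

$$
b(S)\le e^{O(L)}M\qquad\text{and}\qquad\mathbf{cut}(S)\le O(N^{2/3})\,p(S).
$$

*Proof.* Let $T$ be the matrix from Theorem 3.

**Step 1: selecting a scale.** The matrix $\Sigma=\sum_u\pi_ux_ux_u^\top$ has trace one. For $0\le i<2J$, let $P_i$ project onto its eigenvectors with eigenvalues in $(e^{-(i+1)L},e^{-iL}]$. Put

$$
m_i=\sum_u\pi_u\|P_ix_u\|^2,\qquad E_i=\tfrac12\sum_{u,v}\pi_uT_{uv}\|P_i(x_u-x_v)\|^2.
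$$

The omitted eigenvalues sum to at most $ne^{-2N}\le1/4$. Thus $\sum_im_i\ge3/4$, while $\sum_iE_i\le6r$. Consequently

$$
\sum_i\Big(m_i-\frac{E_i}{48r}-\frac1{8J}\Big)>0,
$$

and we can fix an $i$ with $m_i\ge1/(8J)$ and $E_i\le48rm_i$.

Let $\eta^2=1/(32J)$, so that $\eta\le\sqrt{m_i}/2$. Obtain $y_u$ by shortening $P_ix_u$ by $\eta$, stopping at zero. This operation is $1$-Lipschitz and moves each vector by at most $\eta$. Therefore

$$
\|y\|^2\ge m_i/4\ge\eta^2,\qquad \langle y,Ty\rangle\ge(1-192r)\|y\|^2,\qquad \sum_u\pi_uy_uy_u^\top\preceq e^{-iL}I. \tag{7}
$$

Let $U=\{u:y_u\ne0\}$. Define a cutoff function and its support by

$$
\chi(u)=\max\Big\{0,\ 1-\frac8{\eta^2}\min_{v\in U}(1-X_{uv})\Big\},\qquad U^+=\{u:\chi(u)>0\}.
$$

Then $\chi=1$ on $U$. By (4), $\chi$ varies by at most $512Jd_e$ on a hyperedge $e$.

Every node of $U^+$ has its vector within $\eta/2$ of the vector of a node in $U$, and hence satisfies $\|P_ix_u\|\ge\eta/2$. The rank of $P_i$ is at most $e^{(i+1)L}$. Taking the trace of (6) against $P_i$ gives

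$$
b(U^+)\le\bar b:=4\eta^{-2}e^{(i+1)L}M. \tag{8}
$$

**Step 2: a lower bound on the trace.** Let $T_U$ be $T$ with all rows and columns outside $U$ set to zero. It is a self-adjoint contraction. Put $j=\lceil L/r\rceil$ and $R=\operatorname{tr}T_U^{2j}$. Jensen's inequality for the spectral measure of $y$, together with (7), gives

$$
\langle y,T_U^{2j}y\rangle\ge(1-192r)^{2j}\|y\|^2\ge e^{-O(L)}.
$$

For any unit-norm function $\psi$, the last part of (7) implies $\|\sum_u\pi_u\psi(u)y_u\|^2\le e^{-iL}$. Expanding in an eigenbasis of $T_U$ shows that $\langle y,T_U^{2j}y\rangle\le e^{-iL}R$. Thus $R\ge e^{iL-O(L)}$. Since $L=o(N)$, we conclude from this and (8) that

$$
R\ge e^{-N},\qquad j\bar b/R\le e^{O(L)}M. \tag{9}
$$

**Step 3: selecting a start and a stopping time.** For $z\in U$, define

$$
\varphi_k^z=T_U^k(\mathbf 1_z/\pi_z),\qquad a_k(z)=\|\varphi_k^z\|^2,\qquad h(z)=\sum_{k<j}\ \sum_{u\in U^+}b_u\,(T\varphi^z_k)(u).
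$$

Each $\varphi_k^z$ is nonnegative and has $\pi$-mean at most one. The sequence $a_k(z)$ is nonincreasing in $k$ and starts at $1/\pi_z$.

We have $\sum_z\pi_za_j(z)=R$. Also $\sum_z\pi_z\varphi_k^z\le1$ pointwise, so $\sum_z\pi_zh(z)\le j\bar b$. By averaging, some $z\in U$ satisfies

$$
a_j(z)\ge\frac R2\Big(\frac{h(z)}{j\bar b}+\frac1{n\pi_z}\Big).
$$

Fix this $z$ and drop it from the notation. By (9),

$$
h/a_j\le e^{O(L)}M,\qquad a_j/a_0\ge e^{-2N}. \tag{10}
$$

Hence some $k<j$ satisfies

$$
a_{k+1}/a_k\ge e^{-2N/j}\ge e^{-2Jr}\ge N^{-1/10}.
$$

Set $\varphi=\varphi_k$ and $G=\chi\cdot T\varphi$. Since $G\ge\varphi_{k+1}$ pointwise, we have $\|G\|^2\ge a_{k+1}\ge a_j$. Now truncate $G$ by putting

$$
H=\max\{0,\ G-\|G\|^2/4\}.
$$

The $\pi$-mean of $G$ is at most one, so $\|H\|^2\ge\|G\|^2/2$. It follows that

$$
\|\varphi\|^2\le2N^{1/10}\|H\|^2. \tag{11}
$$

Markov's inequality and (10) show that the support of $H$ is small:

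$$
b(\operatorname{supp}H)\le\frac{4\sum_ub_uG(u)}{\|G\|^2}\le\frac{4h}{a_j}\le e^{O(L)}M.
$$

**Step 4: a sweep cut.** Let $\delta_e=\max_{v\in e}|H(v)-H(u_e)|$. Condition 2 of Theorem 3 and the bound on the variation of $\chi$ give

$$
\delta_e\le\sqrt{d_eq_e(\varphi)}+512Jd_e\,(T\varphi)(u_e).
$$

Using condition 3, the definition of the budgets, and $\|T\varphi\|\le\|\varphi\|$, we obtain

$$
\sum_e\frac{c_e\delta_e^2}{d_e}\le\big(2N^{6/5}+2(512J)^2\big)p(W)\|\varphi\|^2\le3N^{6/5}p(W)\|\varphi\|^2. \tag{12}
$$

Consider the level sets $S_s=\{u:H(u)^2>s\}$. On a hyperedge $e$, the largest and smallest values of $H^2$ differ by at most $4\delta_eH(u_e)+\delta_e^2$. By Cauchy–Schwarz, (12), and then (11),

$$
\begin{aligned}
\int_0^\infty\mathbf{cut}(S_s)\,ds
&\le4\Big(\sum_e\frac{c_e\delta_e^2}{d_e}\Big)^{1/2}\Big(\sum_ec_ed_eH(u_e)^2\Big)^{1/2}+d_0\sum_e\frac{c_e\delta_e^2}{d_e}\\
&\le O\big(N^{13/20}+d_0N^{13/10}\big)\,p(W)\|H\|^2\\
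&\le O(N^{2/3})\,p(W)\|H\|^2.
\end{aligned}
$$

On the other hand, $\int_0^\infty p(S_s)\,ds=p(W)\|H\|^2>0$. Some nonempty level set therefore has the required cut, and it lies in the support of $H$. Each choice in this proof is made among polynomially many computable candidates. ∎

### 5.2 A Coarse Partition

**Theorem 5.** *Given a configuration of cost $Z$ that satisfies (6), we can find in polynomial time a partition $\mathcal P$ with $\mathbf{cut}(\mathcal P)\le O(\rho)Z$ and $b(S)\le e^{O(L)}M$ for all $S\in\mathcal P$.*

*Proof.* Discard hyperedges of weight zero. If $Z=0$, group together nodes with equal vectors. No hyperedge is then cut, and (6) bounds the weight of each group by $M$.

Otherwise, add $Z/\sum_ec_e$ to every length. The lengths become positive and the cost becomes $2Z$. Delete all hyperedges longer than $d_0$. Their total weight is at most $2Z/d_0=O(\rho)Z$. Using the remaining hyperedges, set

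$$
p_u=Z/n+\sum_{e:\,u_e=u}c_ed_e,
$$

so that $p(V)\le3Z$.

Starting with $W=V$, apply Lemma 4 and output the resulting set $S$. Remove $S$ and all hyperedges meeting it, and repeat with the same budgets. A short hyperedge cut by $\mathcal P$ is cut by the first set that meets it. The total weight of these hyperedges is at most $O(N^{2/3})\sum_Sp(S)=O(N^{2/3})Z$. ∎

### 5.3 Separating Dissimilar Nodes

The second stage is a hypergraph analogue of orthogonal separators [8]. We replace a Gaussian projection by a nearby score that is uniformly stable on each hyperedge, and then use exponential shifts as in [21].

**Lemma 6.** *Fix $\varepsilon\in(0,1)$ and let $2\le D\le n$. Given a configuration, we can sample a partition in time $D^{O_\varepsilon(1)}\operatorname{poly}(n)$ such that:*

1. *each hyperedge $e$ is cut with probability $O_\varepsilon(\sqrt{N\ln D})\,d_e$;*
2. *each pair with $X_{uv}\le1-\varepsilon$ is placed together with probability at most $1/D$.*

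*Proof.* Let $t^2=C_\varepsilon\ln D$ for a sufficiently large constant $C_\varepsilon$. Set

$$
\gamma=\varepsilon/40,\qquad\eta=\gamma/2,\qquad\alpha=\eta^{-1}\sqrt{8(N+2t^2)},\qquad m=\lceil e^{t^2/2}\rceil.
$$

Define

$$
F_u(g)=\max_{z}\big(\langle g,x_z\rangle+\alpha X_{uz}\big),\qquad G_u(g)=\tfrac12\big(F_u(g)-F_u(-g)\big).
$$

Draw independent Gaussians $g_1,\dots,g_m$ and independent exponential variables $E_1,\dots,E_m$ of rate $\kappa=t/\gamma$. Assign each node $u$ to the index $i$ maximizing $G_u(g_i)+E_i$.

**Property 1.** By (4), $|G_u(g)-G_v(g)|\le2\alpha d_e$ for all $g$ and all $u,v\in e$. Thus $e$ is uncut whenever the winning index at $u_e$ wins by more than $4\alpha d_e$.

For every real $y$ and $s\ge0$, we have $\Pr[E_i>y+s]\ge e^{-\kappa s}\Pr[E_i>y]$. Conditioning on all other variables shows that $i$ wins by more than $s$ with probability at least $e^{-\kappa s}\Pr[i\text{ wins}]$. Summing over $i$, we find that $e$ is cut with probability at most

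$$
4\kappa\alpha d_e=O_\varepsilon(\sqrt{N\ln D})\,d_e.
$$

**Property 2.** We first compare $G_u(g)$ with $\langle g,x_u\rangle$. Write

$$
F_u(g)=\alpha+\langle g,x_u\rangle+\max_z\Big(\langle g,x_z-x_u\rangle-\tfrac\alpha2\|x_z-x_u\|^2\Big).
$$

Let $Q(g)$ be the last maximum restricted to nodes with $\|x_z-x_u\|\le\eta$. Then $Q$ is nonnegative and $\eta$-Lipschitz.

Any other node contributes a positive term with probability at most $e^{-\alpha^2\eta^2/8}$. Thus, except with probability $2ne^{-\alpha^2\eta^2/8}=e^{-2t^2}$,

$$
G_u(g)-\langle g,x_u\rangle=\tfrac12\big(Q(g)-Q(-g)\big).
$$

The right side is $\eta$-Lipschitz and has mean zero. By (G2),

$$
\Pr\big[|G_u(g)-\langle g,x_u\rangle|>\gamma t\big]\le3e^{-2t^2}. \tag{13}
$$

Now suppose that $X_{uv}\le1-\varepsilon$, and consider four events.

- **(a)** For all $i$, the errors in (13) at $u$ and at $v$ are at most $\gamma t$. This fails with probability at most $6me^{-2t^2}$.
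- **(b)** Every $E_i$ is at most $\gamma t$. This fails with probability at most $me^{-t^2}$.
- **(c)** Both $\max_i\langle g_i,x_u\rangle$ and $\max_i\langle g_i,x_v\rangle$ are at least $(1-\gamma)t$. By the Gaussian tail lower bound, this fails with probability at most $2\exp(-\Omega(e^{\gamma t^2/2}/t))$.
- **(d)** For all $i$, $\langle g_i,(x_u+x_v)/2\rangle\le(1-5\gamma)t$. The variance here is at most $1-\varepsilon/2$, and $(1-5\gamma)^2\ge1-\varepsilon/4$. So this fails with probability at most $m\,e^{-(1+\varepsilon/4)t^2/2}\le2e^{-\varepsilon t^2/8}$.

For large $C_\varepsilon$, all four events hold with probability at least $1-1/D$.

By (a) and (c), the winning score at $u$ is at least $(1-2\gamma)t$. By (a) and (b), the winning index then satisfies $\langle g_i,x_u\rangle\ge(1-4\gamma)t$. The same is true at $v$, so (d) rules out a common winner. ∎

We will use Lemma 6 with $D=e^{O(L)}=n^{o(1)}$. It then runs in polynomial time and cuts each hyperedge with probability $O_\varepsilon(\sqrt{NL})d_e=O_\varepsilon(\rho)d_e$.

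## 6 Approximation Algorithms

### 6.1 HyperLam

Algorithm 1 combines the two rounding stages. It first sets aside nodes that are much heavier than the rest of their fractional cluster. This is needed because objective (1) does not charge a node for being clustered with itself.

> **Algorithm 1**
>
> 1. Convert the penalties to all-or-nothing penalties using Lemma 1.
> 2. Minimize $\sum_ec_ed_e+\lambda\sum_{u<v}w_uw_vX_{uv}$ subject to (2).
> 3. Call $u$ *heavy* if $w_u>5\sum_{v\ne u}w_vX_{uv}$. Draw $\theta$ uniformly from $[0.8,0.9]$. For each heavy $u$, output the cluster $\{v:X_{uv}>\theta\}$.
> 4. Set $M_u=\sum_vw_vX_{uv}$ and $b_u=w_u/M_u$, with $b_u=0$ if $w_u=0$. Apply Theorem 5 to the remaining nodes with $M=1$. Let $D=e^{O(L)}$ be its bound on cluster weight.
> 5. Apply Lemma 6 to the remaining nodes with this $D$ and $\varepsilon=1/2$. Output the common refinement of the partitions from Steps 4 and 5.

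**Theorem 7.** *For all $\lambda>0$, all nonnegative node weights, and all concave penalties, Algorithm 1 runs in polynomial time and has expected cost*

$$
O\!\left(\frac{\log n}{(\log\log n)^{2/3}}\right)\cdot\mathrm{OPT}.
$$

*Proof.* Lemma 1 loses a factor of at most $12$, so assume all-or-nothing penalties. Write the value of the relaxation as $Z+A$, where $A=\lambda\sum_{u<v}w_uw_vX_{uv}$. Then $Z+A\le\mathrm{OPT}$. We show that the expected cut is $O(\rho)Z$ and the expected pair penalty is $O(A)$.

**Heavy nodes.** Distinct heavy nodes $u,u'$ satisfy $w_u>5w_{u'}X_{uu'}$ and $w_{u'}>5w_uX_{uu'}$. Hence $X_{uu'}<0.2$.

If two unit vectors each have inner product greater than $a>0$ with a third unit vector, their own inner product exceeds $2a^2-1$. Taking $a=0.78$ shows that no node has inner product above $0.78$ with two heavy nodes. In particular, the clusters in Step 3 are disjoint. Taking $a=0.8$ shows that any two nodes in one of these clusters have $X_{vv'}>1/4$.

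Consider a hyperedge with $d_e\le0.01$. By (4), it can meet the cluster of a heavy node $u$ only if $X_{uu_e}>0.78$, and at most one $u$ qualifies. That cluster cuts $e$ only if $\theta$ falls in an interval of length $2d_e$, which has probability at most $20d_e$. For longer hyperedges the bound $100d_e$ is trivial. Step 3 thus has expected cut at most $100Z$.

**The remaining cuts.** We check (6). On the support of $w$, the nonnegative matrix $X\operatorname{diag}(b)$ has the positive eigenvector $(M_u)_u$ with eigenvalue one. Its spectral radius is therefore one. It has the same nonzero eigenvalues as $\sum_ub_ux_ux_u^\top$, so (6) holds with $M=1$. Theorem 5 and Lemma 6 now give expected cut $O(\rho)Z$.

**The pair penalty.** Pairs clustered together in Step 3, and pairs with $X_{uv}>1/2$, cost at most $4A$ in total.

Any other pair in a cluster $S$ from Step 4 stays together in Step 5 with probability at most $1/D$. By Cauchy–Schwarz,

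$$
w(S)^2\le b(S)\sum_{u\in S}w_uM_u\le D\sum_{u\in S}w_uM_u.
$$

No node of $S$ is heavy, so $M_u\le6\sum_{v\ne u}w_vX_{uv}$ for every $u\in S$. The expected penalty of these pairs is therefore at most

$$
\frac\lambda{2D}\sum_Sw(S)^2\le3\lambda\sum_u\sum_{v\ne u}w_uw_vX_{uv}=6A.\qquad∎
$$

### 6.2 Balanced Partitioning and Vertex Separators

The same rounding applies when cluster sizes are constrained instead of penalized. Given node weights $0\le b_u\le M$, let $\mathrm{OPT}_M$ be the least cut penalty of a partition whose clusters all have weight at most $M$.

**Theorem 8.** *Fix $\varepsilon>0$. For any hypergraph with concave penalties, a randomized algorithm with polynomial expected running time returns clusters of weight at most $(1+\varepsilon)M$ and has expected cut penalty $O_\varepsilon(\rho)\,\mathrm{OPT}_M$.*

*Proof.* Apply Lemma 1. Minimize $Z=\sum_ec_ed_e$ subject to (2) and the constraints $\sum_vb_vX_{uv}\le M$ for every $u$. The nonnegative matrix $X\operatorname{diag}(b)$ has row sums at most $M$, so (6) holds.

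Let $\varepsilon'=\min\{\varepsilon,1\}/4$. Theorem 5 gives clusters of weight at most $D_0M$, where $D_0=e^{O(L)}$. Refine them using Lemma 6 with parameters $\varepsilon'$ and $D=D_0/\varepsilon'$. The expected cut is $O_\varepsilon(\rho)Z$.

Fix a node $u$. The nodes with $X_{uv}>1-\varepsilon'$ have total weight at most $M/(1-\varepsilon')$. The other nodes in the cluster of $u$ have expected weight at most $\varepsilon'M$. With probability at least $1/2$, this cluster therefore has weight at most

$$
M/(1-\varepsilon')+2\varepsilon'M\le(1+\varepsilon)M.
$$

Accept all clusters that meet this bound. Repeat on the remaining nodes and the uncut hyperedges contained in them, keeping the same vectors.

Each node, and hence each hyperedge, reaches the next round with conditional probability at most $1/2$. The expected costs of the rounds form a geometric series, and the expected number of rounds is $O(\log n)$. ∎

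For balanced $K$-way partitioning, take unit node weights, $M=\lceil n/K\rceil$, and $\varepsilon=1$. Repeatedly merge two clusters of size at most $M$. This never increases the penalty and leaves at most $K$ clusters, each of size at most $2M$.

**Corollary 9.** *Fix $\varepsilon>0$. Given a graph with vertex costs and an integer $s\ge1$, we can delete vertices so that every remaining component has at most $(1+\varepsilon)s$ vertices. The expected cost is $O_\varepsilon(\log n/(\log\log n)^{2/3})$ times the least cost of leaving components with at most $s$ vertices.*

*Proof.* Create a node of weight one for each vertex and a node of weight zero for each edge. For each vertex, form a hyperedge consisting of its own node and the nodes of its incident edges, and give it the cost of that vertex.

Given a partition, delete the vertices whose hyperedges are cut. Each remaining component then lies within one cluster.

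Conversely, given a deletion set, cluster each remaining component with its incident edges, and make all other nodes singletons. Only hyperedges of deleted vertices are cut.

Apply Theorem 8 with $M=s$ to this hypergraph, which has at most $n^2$ nodes. ∎

## 7 Related Work

**Correlation Clustering.** The problem is due to Bansal, Blum, and Chawla [3]. General weighted instances admit an $O(\log n)$ approximation [7, 10], which Fukunaga [13] extended to hypergraphs. His factor grows with the size of the negative hyperedges, and in HyperLam these are pairs. Complete unweighted graphs admit small constant factors through the cluster LP; see García-Soriano and Schohn [14]. Those results do not cover arbitrary resolutions or large hyperedges.

**Parametric Clustering.** Veldt, Gleich, and Wirth [24] introduced LambdaCC. Its LP gap was established in [15], and Bengali and Veldt [5] gave faster algorithms whose factors worsen as $\lambda\to0$. HyperLam and its expansion-based algorithms come from [25]. Lemma 1 uses the decomposition of a concave penalty into capped linear pieces, which also underlies the cut gadgets of Veldt, Benson, and Kleinberg [23].

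**Balanced Partitioning.** Spreading metrics give bicriteria $O(\log n)$ approximations [11]. Lee [18] obtained $O(\log s)$ for vertex separators that leave components of size $O(s)$. Factors of $O(\sqrt{\log n})$ are known for two-way edge and vertex separators [2, 12].

For graphs, Krauthgamer, Naor, and Schwartz [17] and Bansal et al. [4] obtained $O(\sqrt{\log n\log K})$ at size scale $n/K$. The $\Omega(\log K)$ integrality gap in [17] concerns a different relaxation from ours. Louis and Makarychev [19] developed orthogonal separators for hypergraph small-set expansion, with a loss nearly linear in $K$. To our knowledge, no published algorithm achieves $o(\log n)$ for the problems of Section 6 across all size scales.

**Sources of the Techniques.** The passage from a large trace to a small set follows Arora, Barak, and Steurer [1] and Steurer [22]. Penalized Gaussian maxima are used in classical Lipschitz extension theorems [16, 20]. Using Gaussian noise to protect against all shifts in a ball is the idea behind randomized smoothing [9]. Lemma 6 builds on [8, 21]. The main new ingredient is Theorem 3, which combines the subspace constraint (3) with a process that resamples the noise inside each hyperedge's subspace.

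## 8 Discussion

We have shown that the logarithmic factor for HyperLam can be beaten at every resolution and for hyperedges of any size. The improvement is a power of $\log\log n$, and the algorithm is not intended for practical use. We prove no matching lower bound.

The analysis identifies where the loss occurs. Theorem 3 pays a factor exponential in $Nd_e/r$. This forces us to discard hyperedges whose length is much greater than $1/\log n$. Removing that dependence is the natural route to a factor of $O(\log^{1-c}n)$ for some constant $c>0$.

The product form of the pair penalty is also essential, since it supplies the spreading condition (6). Our proof gives no improvement for correlation clustering with arbitrary negative weights.
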